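\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\Hom{\operatorname{Hom}}
\def\Coker{\operatorname{Coker}}
\def\GL{\operatorname{GL}}
\def\proj{\mathsf{proj}}
\def\BR{\mathbb{R}}
\def\BQ{\mathbb{Q}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Accumulation of silting cones]{Accumulation of two-term silting cones, convexity, and families of bricks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} 16G10, 16G60, 16E35}

\begin{abstract}
Demonet's conjecture predicts that an infinite $g$-fan misses a lattice point. We prove it, together with the second brick-Brauer--Thrall conjecture, when silting cones accumulate along a line at a geometric rate and their $c$-vectors are not too small. The number of simple modules is arbitrary, and the line need not be rational. We deduce that a $g$-fan cannot be self-similar around an isolated missing ray under a map which preserves a non-degenerate bilinear form. These are partial results: the general conjectures are not settled here.
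\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper concerns three properties of a finite dimensional algebra $A$ over an algebraically closed field.
\begin{itemize}
\item[(a)] The $g$-fan of $A$ has infinitely many cones.
\item[(b)] Some lattice point lies outside the $g$-fan.
\item[(c)] There are infinitely many bricks of the same dimension.
\end{itemize}
By \cite{DIJ}, property (a) means that $A$ has infinitely many bricks. The implication (a)$\Rightarrow$(b) is Demonet's conjecture \cite[question 3.49]{D}, and (a)$\Rightarrow$(c) is the second brick-Brauer--Thrall conjecture. Mousavand and Paquette proved (b)$\Rightarrow$(c) in \cite[thm.\ A]{MP2}. They also obtain (b) from infinite families of $\tau$-rigid modules with small endomorphism algebras; see \cite{MP1} and the introduction of \cite{MP2}.

We do not prove (a)$\Rightarrow$(b) in general. We prove it under a condition which involves only the shape of the fan, and which says nothing about endomorphism algebras. Write $K=K_0(\proj\,A)$ and $K_{\BR}=K\otimes\BR$. The maximal cones of the $g$-fan are called \emph{silting cones}. The \emph{$c$-vectors} of such a cone are the linear forms dual to its generators; up to sign, they are dimension vectors of bricks.

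\begin{Theorem}[=Theorem \ref{t:main}]
Let $\theta,\eta\in K_{\BR}$ and $q<1$. For $j\geq1$, let $C_j$ be a silting cone containing a segment $\theta+[u_j,v_j]\eta$, where $0<u_j\leq qv_j$ and $0<v_j\to0$. Let $c_j$ be a $c$-vector of $C_j$ which vanishes at $\theta+u_j\eta$.

If $c_j(\theta)c_j(\eta)$ does not tend to zero, then the $g$-fan is dense in no neighbourhood of $\theta$. In particular, {\rm(b)} and {\rm(c)} hold.
\end{Theorem}

The simplest conceivable counterexample to Demonet's conjecture would be a fan which misses an isolated irrational ray, and which reproduces itself around that ray under a lattice automorphism. Such fans are made precise in Definition \ref{d:selfsimilar}. Our second result restricts the automorphisms which can occur.

\begin{Theorem}[=Theorem \ref{t:selfsimilar} and Corollary \ref{c:selfsimilar}]
Assume that the $g$-fan is self-similar at $\theta$ under $M\in\GL(K)$, with dominant eigenvalue $\lambda$. Then the following hold.
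\begin{itemize}
\item[(i)] The spectral radius of $M^{-1}$ is strictly less than $\lambda$.
\item[(ii)] No non-degenerate bilinear form on $K_{\BR}$ is preserved by $M$.
\item[(iii)] If $A$ has three simple modules, then $\lambda$ is a totally real cubic Pisot unit.
\end{itemize}
\end{Theorem}

The proofs use an asymptotic form of the $E$-invariant of Derksen and Fei \cite{DF}. It is convex in each variable, and it vanishes on the diagonal wherever the fan is dense. This gives a monotone difference quotient, which we estimate from both sides.

Passing to large multiples in this way goes back to Crawley-Boevey \cite{CB}. It was developed for presentations by Fei \cite{F} and by Asai and Iyama \cite{AI}, and the lower bound by factor modules in Proposition \ref{p:lower} is the elementary half of Fei's formula for the asymptotic $E$-invariant. Remark \ref{r:open} describes the cases which our method leaves open.

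\section{Basic definitions}

Throughout, $A$ is a basic finite dimensional algebra over an algebraically closed field, with $n$ simple modules. The indecomposable projectives form a basis of $K$, and $|\cdot|$ is the corresponding $\ell^1$-norm on $K_{\BR}$. The dimension vector of a module $B$ is viewed as the linear form $[P]\mapsto\dim\Hom_A(P,B)$. The suspension of complexes is denoted by $\Sigma$.

\begin{Definition}
A \emph{two-term complex} is a complex $X=(X^{-1}\to X^0)$ of finitely generated projective modules. Its class is $[X]=[X^0]-[X^{-1}]\in K$. For two-term complexes $X$ and $Y$, set
\[
E(X,Y)=\Hom_{\mathsf{K}^{\mathrm b}(\proj\,A)}(X,\Sigma Y).
\]
We call $X$ \emph{presilting} if $E(X,X)=0$, and \emph{silting} if it also generates $\mathsf{K}^{\mathrm b}(\proj\,A)$ as a thick subcategory.
\end{Definition}

Since $X^{-1}$ and $X^0$ are projective, we have
\begin{equation}\label{e:coker}
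E(X,Y)\cong\Coker\big(\Hom_A(X^0,H^0Y)\to\Hom_A(X^{-1},H^0Y)\big).
\end{equation}

A basic two-term silting complex has $n$ indecomposable summands, and their classes form a basis of $K$; see \cite[thms.\ 3.2 and 5.1]{AIR}.

\begin{Definition}
Let $T=T_1\oplus\cdots\oplus T_n$ be a basic two-term silting complex.
\begin{itemize}
\item[(i)] Its \emph{silting cone} is $C=\sum_i\BR_{\geq0}[T_i]$.
\item[(ii)] The \emph{$c$-vectors} of $C$ are the linear forms $c^1,\dots,c^n$ with $c^i([T_j])=\delta_{ij}$.
\item[(iii)] The \emph{$g$-fan} consists of all silting cones and their faces. It is \emph{dense near} $\theta$ if the closure of the union of its cones contains a neighbourhood of $\theta$.
\end{itemize}
\end{Definition}

We need two known results.

\begin{Remark}\label{r:known}
\begin{itemize}
\item[(i)] Each $c^i$ is either non-negative on all projective modules or non-positive on all of them. In the first case, it is the dimension vector of a brick which is a factor module of $H^0T_i$. See \cite[sec.\ 3]{A} and \cite{T}.
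\item[(ii)] If some element of $K$ lies outside the $g$-fan, then there are infinitely many non-isomorphic bricks of one dimension vector, all stable for one integral weight. This is \cite[thm.\ A]{MP2}.
\end{itemize}
\end{Remark}

\section{The asymptotic $E$-invariant}

In this section there is no assumption on the $g$-fan. For $g,h\in K$, let $\varepsilon(g,h)$ be the least value of $\dim E(X,Y)$ over all two-term complexes with $[X]=g$ and $[Y]=h$.

The following lemma is essentially contained in \cite{DF}.

\begin{Lemma}\label{l:generic}
\begin{itemize}
\item[(i)] The function $\varepsilon$ is subadditive in each variable, and $\varepsilon(g,h)\leq(\dim A)\,|g|\,|h|$.
\item[(ii)] If $Y$ is presilting, then $\varepsilon(g,[Y])=\min_{[X]=g}\dim E(X,Y)$.
\end{itemize}
\end{Lemma}

\begin{proof}
After adding contractible summands, finitely many two-term complexes of class $h$ can be assumed to have the same terms $Y^{-1}$ and $Y^0$. They are then points of the affine space $H=\Hom_A(Y^{-1},Y^0)$. For fixed $X$, the function $\dim E(X,-)$ is upper semicontinuous on $H$, so it takes its least value on a dense open set.

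(i) Let $(X,Y)$ and $(X',Y')$ realise $\varepsilon(g,h)$ and $\varepsilon(g',h)$, with $Y,Y'\in H$. A general $Y''\in H$ satisfies
\[
\dim E(X\oplus X',Y'')\leq\varepsilon(g,h)+\varepsilon(g',h).
\]
This proves subadditivity in the first variable, and the second variable is treated in the same way. For the bound, use complexes whose two terms have no common summand.

(ii) Consider the orbit of $Y$ under $\operatorname{Aut}Y^{-1}\times\operatorname{Aut}Y^0$. The differential of the orbit map has cokernel $E(Y,Y)=0$, so the orbit is open in $H$. Hence $\dim E(X,-)$ takes its least value at $Y$.
\end{proof}

\begin{Proposition}\label{p:form}
The formula
\[
e(g,h)=\inf_{a,b\geq1}\frac{\varepsilon(ag,bh)+\varepsilon(bh,ag)}{ab}\qquad(g,h\in K),
\]
with $a$ and $b$ integers, extends to a continuous function $e:K_{\BR}\times K_{\BR}\to\BR_{\geq0}$ with the following properties.
\begin{itemize}
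\item[(i)] It is positively homogeneous and convex in each variable.
\item[(ii)] If $x$ and $y$ lie in a common silting cone, then $e(x,y)=0$.
\end{itemize}
\end{Proposition}

\begin{proof}
By Lemma \ref{l:generic}(i), the quotient does not increase when $a$ or $b$ is replaced by a multiple. The infimum is therefore a limit along the divisibility order. It follows that $e$ is subadditive and positively homogeneous in each variable, so it extends to $K\otimes\BQ$.

We have $0\leq e(g,h)\leq2(\dim A)|g||h|$, and subadditivity gives
\[
|e(g,h)-e(g',h)|\leq2(\dim A)\,|g-g'|\,|h|.
\]
The same estimate holds in the second variable. Hence $e$ extends continuously to $K_{\BR}\times K_{\BR}$, and (i) holds.

Lattice points in the cone of $T$ are classes of direct sums of summands of $T$. This proves (ii) for lattice points, and the general case follows by homogeneity and continuity.
\end{proof}

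\begin{Proposition}\label{p:lower}
Let $c$ be a $c$-vector of a silting cone $C$. Then
\[
e(x,y)\geq-c(x)\,c(y)\qquad\text{for all }x\in K_{\BR},\ y\in C.
\]
\end{Proposition}

\begin{proof}
By homogeneity and continuity, it suffices to show
\[
\varepsilon(x,y)+\varepsilon(y,x)\geq-c(x)c(y)
\]
for lattice points $x$ and $y\in C$. Let $C$ be the cone of $T=\bigoplus T_i$, numbered so that $c=c^1$. Then $y$ is the class of a presilting complex $Y=\bigoplus T_i^{m_i}$ with $m_1=c(y)$.

Assume first that $c$ is non-negative on projectives. By Remark \ref{r:known}(i), there is an epimorphism $H^0Y\to B^{m_1}$, where $B$ has dimension vector $c$. If $[X]=x$, then \eqref{e:coker} shows that $E(X,Y)$ maps onto
\[
\Coker\big(\Hom_A(X^0,B^{m_1})\to\Hom_A(X^{-1},B^{m_1})\big).
\]
This space has dimension at least $-c(x)m_1$. Lemma \ref{l:generic}(ii) now gives $\varepsilon(x,y)\geq-c(x)c(y)$.

Assume next that $c$ is non-positive on projectives. The functor $X\mapsto X^\vee=\Sigma\Hom_A(X,A)$ is a duality between two-term complexes over $A$ and over $A^{\mathrm{op}}$, and $E(Y,X)\cong E(X^\vee,Y^\vee)$. Identify the Grothendieck groups by their bases of projectives. Then the duality negates classes, so $-C$ is a silting cone of $A^{\mathrm{op}}$ with $c$-vector $-c$. The first case gives
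\[
\varepsilon(y,x)=\varepsilon_{A^{\mathrm{op}}}(-x,-y)\geq-c(x)c(y).\qedhere
\]
\end{proof}

\section{Silting cones accumulating along a line}

In this section we fix $\theta,\eta\in K_{\BR}$ and write $\theta_s=\theta+s\eta$. Until Theorem \ref{t:main}, we assume that the $g$-fan is dense near $\theta$.

By Proposition \ref{p:form}(ii) and continuity, there is $r_0>0$ such that $e(\theta_s,\theta_s)=0$ for $|s|\leq r_0$. For $-r_0\leq s<t\leq r_0$, set
\[
\rho(s,t)=\frac{e(\theta_s,\theta_t)}{t-s},
\]
and define
\[
\alpha=\inf_{s<0<t}\rho(s,t).
\]

\begin{Lemma}\label{l:monotone}
If $[s',t']\subseteq[s,t]$, then $\rho(s',t')\leq\rho(s,t)$. Moreover, $\rho(0,t)\geq\alpha$ for $0<t\leq r_0$.
\end{Lemma}

\begin{proof}
For fixed $s$, the function $t\mapsto e(\theta_s,\theta_t)$ is convex and vanishes at $t=s$. So its difference quotient $\rho(s,t)$ is non-decreasing in $t$. In the same way, $\rho(s,t)$ is non-increasing in $s$. The last assertion follows by letting $s$ tend to $0$ from below in the inequality $\rho(s,t)\geq\alpha$.
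\end{proof}

The next two lemmas give the estimates from both sides.

\begin{Lemma}\label{l:area}
Let $0<u_j<v_j$ with $v_j\to0$. Let $C_j$ be a silting cone containing $\theta_{v_j}$, and let $c_j$ be a $c$-vector of $C_j$ with $c_j(\theta_{u_j})=0$. Then
\[
\limsup_j\;c_j(\eta)^2(v_j-u_j)\leq\alpha.
\]
\end{Lemma}

\begin{proof}
We have $c_j(\theta_s)=(s-u_j)c_j(\eta)$ for each $s$. Fix $s<0<t$. For large $j$, Lemma \ref{l:monotone} and Proposition \ref{p:lower} give
\[
\rho(s,t)\geq\rho(s,v_j)\geq c_j(\eta)^2(v_j-u_j)\,\frac{u_j-s}{v_j-s}.
\]
The last factor tends to $1$. Take the upper limit in $j$, and then the infimum over $s$ and $t$.
\end{proof}

\begin{Lemma}\label{l:gaps}
Let $0<u_j<v_j$ with $v_j\to0$, and assume that $\theta_{u_j}$ and $\theta_{v_j}$ lie in a common silting cone for each $j$. If $\alpha>0$, then $u_j/v_j\to1$.
\end{Lemma}

\begin{proof}
Fix $s<0<t$, and let $j$ be so large that $v_j<t$. Write $u=u_j$ and $v=v_j$. Then
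\[
\theta=\frac{u}{u-s}\,\theta_s+\frac{-s}{u-s}\,\theta_u,
\]
and $e(\theta_u,\theta_v)=0$ by Proposition \ref{p:form}(ii). Lemma \ref{l:monotone} and convexity in the first variable give
\[
\alpha v\leq e(\theta,\theta_v)\leq\frac{u}{u-s}\,e(\theta_s,\theta_v)\leq u\,\frac{v-s}{u-s}\,\rho(s,t).
\]
Hence $\liminf u_j/v_j\geq\alpha/\rho(s,t)$. Since $\alpha>0$, the right hand side can be made arbitrarily close to $1$.
\end{proof}

We now drop the assumption that the fan is dense near $\theta$.

\begin{Theorem}\label{t:main}
Let $q<1$. For $j\geq1$, let $C_j$ be a silting cone containing $\theta+[u_j,v_j]\eta$, where $0<u_j\leq qv_j$ and $0<v_j\to0$. Let $c_j$ be a $c$-vector of $C_j$ with $c_j(\theta_{u_j})=0$, and assume that $c_j(\theta)c_j(\eta)$ does not tend to zero. Then the following hold.
\begin{itemize}
\item[(i)] The $g$-fan is not dense near $\theta$.
\item[(ii)] Some lattice point lies outside the $g$-fan.
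\item[(iii)] There are infinitely many non-isomorphic bricks of one dimension vector, all stable for one integral weight.
\end{itemize}
\end{Theorem}

\begin{proof}
Suppose that the fan is dense near $\theta$. Since $c_j(\theta)=-u_jc_j(\eta)$, we have
\[
c_j(\eta)^2(v_j-u_j)\geq(q^{-1}-1)\,|c_j(\theta)c_j(\eta)|.
\]
So $\alpha>0$ by Lemma \ref{l:area}. Lemma \ref{l:gaps} then gives $u_j/v_j\to1$, contrary to $u_j\leq qv_j$. This proves (i).

By (i), the complement of the fan contains a non-empty open set, and hence a rational point. A positive multiple of this point gives (ii), and (iii) follows from Remark \ref{r:known}(ii).
\end{proof}

\begin{Remark}
The bound $q<1$ is needed for (i). The Kronecker algebra has a dense $g$-fan with rays through the points $(j+1,-j)$. Take $\theta=(1,-1)$ and $\eta=(1,0)$. For $j\geq2$ we can choose $u_j=1/j$, $v_j=1/(j-1)$ and $c_j=(j,j+1)$. Then $c_j(\theta)c_j(\eta)=-j$, while $u_j/v_j\to1$.
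\end{Remark}

\section{Self-similar fans}

In this section, $M\in\GL(K)$ has an algebraically simple eigenvalue $\lambda>1$ which exceeds the modulus of every other eigenvalue. Fix an eigenvector $\theta$ for $\lambda$. Let $W$ be the $M$-invariant complement of $\BR\theta$, and let $\ell$ be the linear form with kernel $W$ and $\ell(\theta)=1$.

\begin{Definition}\label{d:selfsimilar}
The $g$-fan is \emph{self-similar at $\theta$ under $M$} if there is a finite set $\mathcal F$ of silting cones with the following properties.
\begin{itemize}
\item[(i)] For each $C\in\mathcal F$, we have $\theta\notin C$, and $\ell$ is positive on $C\setminus\{0\}$.
\item[(ii)] The set $M^jC$ is a silting cone for all $C\in\mathcal F$ and $j\geq0$.
\item[(iii)] The cones $M^jC$, together with the ray $\BR_{>0}\theta$, cover a neighbourhood of $\theta$.
\end{itemize}
\end{Definition}

Note that $M$ is not required to come from a functor.

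\begin{Theorem}\label{t:selfsimilar}
If the $g$-fan is self-similar at $\theta$ under $M$, then the spectral radius of $M^{-1}$ is strictly less than $\lambda$.
\end{Theorem}

\begin{proof}
Since $|\det M|=1$, we have $W\neq0$, so the fan is dense near $\theta$. Fix $0\neq\eta\in W$. It suffices to show that
\begin{equation}\label{e:goal}
\lambda^{-i}|M^{-i}\eta|\to0.
\end{equation}
Indeed, the powers of $\lambda^{-1}M^{-1}$ then tend to zero on $W$, and they clearly do so on $\BR\theta$. The proof of \eqref{e:goal} has three steps.

(a) We first locate the cones which meet the line $\theta_s=\theta+s\eta$. Let $L$ be the restriction of $\lambda^{-1}M$ to $W$, and set $b_j=|L^{-j}\eta|$. The powers of $L$ tend to zero, and $b_j\leq\|L^m\|\,b_{j+m}$. Hence $b_{j+m}/b_j\to\infty$ as $m\to\infty$, uniformly in $j$.

By Definition \ref{d:selfsimilar}(i), there are $0<r<R$ such that $r\leq|w|\leq R$ whenever $w\in W$ and $\theta+w$ lies in a cone of $\mathcal F$. Since $M^{-j}\theta_s=\lambda^{-j}(\theta+sL^{-j}\eta)$, we obtain, for $s\geq0$ and $C\in\mathcal F$,
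\begin{equation}\label{e:shell}
\theta_s\in M^jC\quad\Longrightarrow\quad r\leq sb_j\leq R.
\end{equation}

(b) Next we find long segments. Let $i$ be large and set $\sigma_i=1/b_i$. The segment $\theta+[\sigma_i,2\sigma_i]\eta$ is covered by cones $M^jC$ with $C\in\mathcal F$. By \eqref{e:shell}, each such cone which meets the segment satisfies $r/2\leq b_j/b_i\leq R$. By (a), this forces $|j-i|\leq m$ for a constant $m$.

So at most $N=(2m+1)|\mathcal F|$ cones are involved. One of them, say $C_i=M^{j(i)}C$, contains a subsegment of parameter length at least $\sigma_i/N$. Let $[u_i,v_i]$ be the set of all $s\geq0$ with $\theta_s\in C_i$. By the choice of $C_i$ and \eqref{e:shell},
\[
0<u_i\leq2\sigma_i,\qquad v_i-u_i\geq\sigma_i/N,\qquad v_i\leq2R\sigma_i/r.
\]
Thus $v_i\to0$, and $u_i\leq qv_i$ for $q=2N/(2N+1)$.

(c) Finally we estimate the $c$-vectors. The line leaves $C_i$ as $s$ decreases through $u_i$. So $C_i$ has a $c$-vector $c_i$ with $c_i(\theta_{u_i})=0$ and $c_i(\eta)>0$. In particular, $c_i(\theta)\neq0$.

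Since $M$ is a lattice automorphism, $c_i=c\circ M^{-j(i)}$ for a $c$-vector $c$ of a cone in $\mathcal F$. There are only finitely many such $c$, and $|j(i)-i|\leq m$. Hence $|c_i(\theta)|\geq\gamma\lambda^{-i}$ for a constant $\gamma>0$, and
\[
|c_i(\theta)c_i(\eta)|=\frac{c_i(\theta)^2}{u_i}\geq\frac{\gamma^2}{2}\,\lambda^{-2i}b_i=\frac{\gamma^2}{2}\,\lambda^{-i}|M^{-i}\eta|.
\]
The fan is dense near $\theta$, so the left hand side tends to zero by Theorem \ref{t:main}(i). This proves \eqref{e:goal}.
\end{proof}

\begin{Corollary}\label{c:selfsimilar}
Assume that the $g$-fan is self-similar at $\theta$ under $M$.
\begin{itemize}
\item[(i)] No non-degenerate bilinear form on $K_{\BR}$ is preserved by $M$.
\item[(ii)] If $n=3$, then the characteristic polynomial of $M$ is irreducible over $\BQ$, and its two roots other than $\lambda$ are real and of modulus less than $1$.
\end{itemize}
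\end{Corollary}

\begin{proof}
(i) Otherwise $M^{-1}$ is conjugate to the transpose of $M$, and has spectral radius $\lambda$.

(ii) Let $\beta_1,\beta_2$ be the other eigenvalues. Theorem \ref{t:selfsimilar} gives $\lambda|\beta_i|>1$ for both $i$. Since $\lambda|\beta_1\beta_2|=1$, both have modulus less than $1$. The only possible rational roots of the characteristic polynomial are $\pm1$, so it is irreducible.

Suppose that $\beta_1$ and $\beta_2$ are complex conjugates. If $\beta_1^m=\beta_2^m$ for some $m\geq1$, then a Galois automorphism taking $\beta_1$ to $\lambda$ would produce another eigenvalue of modulus $\lambda$. So $M$ acts on $W$, in a suitable basis, as $|\beta_1|$ times a rotation through an irrational multiple of $\pi$.

Choose a $c$-vector $c$ of a cone in $\mathcal F$ which is non-zero on $W$. The forms $c\circ M^{-j}$ are $c$-vectors. Since $|\beta_1|<\lambda$, their directions accumulate at every direction in the plane $\Pi$ of linear forms vanishing on $\theta$. By Remark \ref{r:known}(i), each form in $\Pi$ is then non-negative on all projectives or non-positive on all projectives. This splits the connected set $\Pi\setminus\{0\}$ into two disjoint non-empty closed subsets, a contradiction.
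\end{proof}

\begin{Remark}\label{r:open}
Theorem \ref{t:main} gives no information when $u_j/v_j\to1$, or when $c_j(\theta)c_j(\eta)\to0$. In particular, we do not exclude a self-similar $g$-fan for which $M^{-1}$ has smaller spectral radius than $M$. Even for three simple modules, the automorphisms allowed by Corollary \ref{c:selfsimilar}(ii) remain possible as far as these arguments go.
\end{Remark}

\begin{thebibliography}{19}

\bibitem{AIR} T.\ Adachi, O.\ Iyama, and I.\ Reiten, {\it $\tau$-tilting theory}, Compositio Math.\ {\bf 150} (2014), 415--452.

\bibitem{A} S.\ Asai, {\it Semibricks}, Int.\ Math.\ Res.\ Not.\ IMRN (2020), no.\ 16, 4993--5054.

\bibitem{AI} S.\ Asai and O.\ Iyama, {\it Semistable torsion classes and canonical decompositions in Grothendieck groups}, Proc.\ London Math.\ Soc.\ (3) {\bf 129} (2024).

\bibitem{CB} W.\ Crawley-Boevey, {\it On homomorphisms from a fixed representation to a general representation of a quiver}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 348} (1996), 1909--1919.

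\bibitem{D} L.\ Demonet, ``Combinatorics of mutations in representation theory'', Habilitation thesis, Universit\'e de Caen, 2017.

\bibitem{DIJ} L.\ Demonet, O.\ Iyama, and G.\ Jasso, {\it $\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int.\ Math.\ Res.\ Not.\ IMRN (2019), no.\ 3, 852--892.

\bibitem{DF} H.\ Derksen and J.\ Fei, {\it General presentations of algebras}, Adv.\ Math.\ {\bf 278} (2015), 210--237.

\bibitem{F} J.\ Fei, {\it Tropical $F$-polynomials \& general presentations}, J.\ London Math.\ Soc.\ (2) {\bf 107} (2023), 2079--2120.

\bibitem{MP1} K.\ Mousavand and C.\ Paquette, {\it Brick infinite algebras admit infinitely many non-$\tau$-rigid bricks}, preprint (2026). {\tt arXiv:2606.27063}.

\bibitem{MP2} K.\ Mousavand and C.\ Paquette, {\it A proof of the second brick-Brauer-Thrall conjecture for $E$-infinite algebras}, preprint (2026). {\tt arXiv:2609.31417}.

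\bibitem{T} H.\ Treffinger, {\it On sign-coherence of $c$-vectors}, J.\ Pure Appl.\ Algebra {\bf 223} (2019), 2382--2400.

\end{thebibliography}
\end{document}
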